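\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ten}{\mathcal{T}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}
\title{Theory of single-roton emission from a driven quantized vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{A quantized vortex attached to a nanobeam in superfluid $^4$He has been reported to dissipate one roton gap energy per oscillation above a sharp critical velocity. That velocity is nearly four thousand times below Landau's, and a quantum of the drive is eighty thousand times smaller than the gap. How such a drive can create a roton, and why it should create exactly one, has remained unexplained. Here, we solve a quantum model of a vortex held by a bistable pinning centre, in the limit of slow drive and to all orders in the tunnelling and in the coupling to the liquid. We obtain the energy loss per cycle in closed form. It jumps at a critical velocity set by the Kelvin-wave impedance and has plateaus at one and two roton gaps, with explicit bounds on the deviations. The one-roton plateau exists because Kelvin waves are circularly polarized, which turns the vortex into a turnstile. The theory gives the conditions for quantized loss, which the reported device can meet only marginally, and tests that separate roton emission from ordinary pinning friction.}

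At zero temperature a vortex can lose energy only by creating excitations. In the usual picture, Kelvin waves carry the energy to short wavelengths and radiate it as sound~\cite{Vinen,Kozik,Yang}. Helium also supports rotons, with gap $\Delta/k_B=8.6$~K~\cite{Godfrin}. Microscopic calculations find that the vortex core is dressed with virtual rotons, which a rearrangement of the core can release~\cite{Amelio}.

Lester \textit{et al.}~\cite{Lester} recently drove a vortex that connects a 2.19~MHz beam to a substrate. They found no added loss at low velocity (regime A), a velocity plateau at $v_c=6$--$15$~mm/s (regime B), and a further regime C above it. The loss per cycle and per vortex branch was close to $\Delta$ at the end of the plateau and, in two of the three events shown, consistent with $2\Delta$ at stronger drive. They attributed it to roton emission.

Existing calculations account for neither the threshold nor the quantum. In nonlocal Gross--Pitaevskii models, obstacles begin to emit rotons near the Landau velocity of 58~m/s~\cite{Muller1,Muller2}. Pinned vortices damp oscillators at much lower speeds~\cite{Barquist,Nakagawa}, but that loss is unrelated to $\Delta$. The closest ideas come from other systems. An oscillating wire in $^3$He pumps quasiparticles out of surface states~\cite{Lambert}. Electron turnstiles transfer one particle per cycle by modulating barriers~\cite{Kouwenhoven} or by lifting a level to a superconducting gap edge~\cite{Zanten}. Basko~\cite{Basko} treated a level that enters such an edge and turns back, in the absence of a bath.

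Here, we derive the threshold, the loss quantum and the shape of the onset from a single vortex Hamiltonian. The new ingredient is the Kelvin field, which transmits the drive, supplies the asymmetry of a turnstile, and competes with the roton for the energy released. The existence of a bistable pinning centre is our hypothesis. The results follow from it by the derivations in Methods.

Consider a straight vortex of length $L$ and tension $\Ten$, with one end on the beam. Its other end, the foot, lies in a pinning well of stiffness $K$. The centre has two configurations, $\sigma_z=\pm1$, in which the positions of the well differ by $d$ along $X$. For $K\to\infty$ this is a foot tunnelling between two sites. For finite $K$ it is a local rearrangement that shifts the well. The Hamiltonian is
\begin{equation}
H=H_0+\frac{\sigma_z}{2}\left[\varepsilon(t)+Kd\,\hat X+\hat B\right]+g(t)\,\sigma_x .
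\label{H}
\end{equation}
Here $H_0$ describes Kelvin waves, phonons and rotons, $\hat X$ is the fluctuating position of the foot, and $\hat B$ couples the two configurations to the bulk excitations. The tunnelling amplitude $g$ may depend on the driven position of the foot.

The beam moves along a line, but only one circular component of its motion propagates along the vortex. The foot therefore moves on a circle, and the bias is $\varepsilon=A\sin\omega t$, with $A$ proportional to the beam velocity. No single quantum of the drive has to supply the gap: the centre accumulates work while it remains in its upper state. A roton can be emitted once $A=\Delta$, which gives
\begin{equation}
v_c=\frac{2\omega\Delta}{d}\sqrt{\frac1{K^2}+\frac1{(\Ten k)^2}}\;\bigl|\sin(kL+\phi_0)\bigr| ,
\label{vc}
\end{equation}
where $k$ is the Kelvin wavenumber at the drive frequency and $\tan\phi_0=\Ten k/K$. The roton momentum, which fixes the Landau velocity, does not appear.

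For slow drive, Eq.~(\ref{H}) reduces exactly to a rate equation. At zero temperature the centre flips only downhill, at the rate
\begin{equation}
\Gamma(t)=\frac{2\pi}{\hbar}\,g(t)^2P(|\varepsilon(t)|),
\label{rate}
\end{equation}
where $P(E)$ is the distribution of the energy released into the liquid by a sudden flip. We call the time integral of $\Gamma$ over part of a cycle its exposure. The Kelvin waves contribute a line to $P$ whose energy scale is
\begin{equation}
E_K=\min(\lambda,E_0),\quad \lambda=\frac{Kd^2}{2},\quad E_0=\frac{\rho\kappa\Ten d^4}{4\pi\hbar},
\label{EK}
\end{equation}
with $\rho$ the density and $\kappa$ the circulation quantum.

Suppose that $E_K\ll\Delta$, and set phonons aside for the moment. Flips then occur in two kinds of short window. Near the upward and downward zero crossings of $\varepsilon$ they cost almost no energy. Their exposures, on each side of a crossing, are $\Lambda_{\uparrow,\downarrow}=2\pi g_{\uparrow,\downarrow}^2/\hbar\omega A$. Near the turning points each flip emits one roton, with exposure $\Lambda$. Our main result is the loss per cycle near threshold,
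\begin{equation}
W=N\Delta,\qquad
N=\frac{\left(e^{-\Lambda_\uparrow}+e^{-\Lambda_\downarrow}\right)\left(1-e^{-\Lambda}\right)}{1+e^{-\Lambda_\uparrow-\Lambda_\downarrow-\Lambda}},
\label{N}
\end{equation}
where $N$ is the mean number of rotons per cycle and
\begin{equation}
\Lambda=\Lambda_R\,G(A-\Delta).
\label{step}
\end{equation}
Here $G(\delta)$ is the probability that a sudden flip leaves less than $\delta$ in Kelvin waves, and $\Lambda_R$ is a constant given in Methods. The corrections vanish with $E_K/\Delta$ and $(A-\Delta)/\Delta$.

Equation~(\ref{step}) explains the sharp onset. The time spent above the gap shrinks as the square root of the overshoot, while the roton density of states grows as its inverse square root. The two cancel, as they do for the bare level of Ref.~\cite{Basko}. The exposure thus rises from zero to its full value within an interval of order $E_K$, however weak the roton coupling, and the profile of the rise measures the Kelvin-wave energy distribution. For a rigid centre, $G(\delta)=\erfc\sqrt{E_0/\delta}$. Since $E_0$ reaches $\Delta$ at $d\approx0.4$~nm, a rigid hop over a longer distance gives no step at the gap. A compliant centre, with $Kd^2\ll\Delta$, does give one.

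Equation~(\ref{N}) explains the quantization. If tunnelling is weak at both crossings and strong at the turning points, then $N\to2$. The two crossings, however, occur on opposite sides of the circle traced by the foot, so in general $g_\uparrow\neq g_\downarrow$. Let the downward crossing be open ($\Lambda_\downarrow\gg1$) and the upward one closed ($\Lambda_\uparrow\ll1$). The open crossing resets the centre to its ground state. The closed one carries it into the upper state, where it stays until it emits a roton. This happens once per cycle, with
\begin{equation}
|N-1|\le\Lambda_\uparrow+e^{-\Lambda}+e^{-\Lambda_\downarrow}.
\label{err}
\end{equation}
If $g$ varies exponentially across the circle, $g=g_0e^{-\gamma\cos\omega t}$, a suitable $g_0$ makes the right side exponentially small in $\gamma$. The energy of each roton is also locked to the gap. For an overshoot $\delta=A-\Delta$ with $E_K\ll\delta\ll\Delta$, its mean is
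\begin{equation}
\langle E\rangle=\Delta+\frac{2\pi^2\delta}{\Lambda_R^2+4\pi^2}.
\label{mean}
\end{equation}
In the limit of strong emission, $W=\Delta(e^{-\Lambda_\uparrow}+e^{-\Lambda_\downarrow})$ for every $A>\Delta$. At fixed $g_\downarrow$, a faster sweep gradually closes the open crossing, so a step to $\Delta$ can be followed by a slow rise towards $2\Delta$.

This origin of the first plateau differs from the one proposed in Ref.~\cite{Lester}, where only one half-cycle reaches threshold. For a two-state emitter that asymmetry is insufficient. If $g_\uparrow=g_\downarrow$ and only one turning point reaches the gap, we find $N\le2/(3\sqrt3)\approx0.385$, because the centre must also be reset.

Phonons have no gap and add a smooth background. Above threshold, they add their exposure $h$ on the way to the turning point to the right side of Eq.~(\ref{err}). If a phonon mode is displaced no more than a roton mode, and $g$ increases along the way, then $h\lesssim0.01\Lambda_R$. Rotons win because of their much larger density of states.

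The three regimes now follow from energy balance. On resonance, a beam of effective mass $m$, quality factor $Q$ and velocity amplitude $v$ requires the force
\begin{equation}
F=\frac{m\omega v}{Q}+\frac{\omega W(v)}{\pi v}.
\label{F}
\end{equation}
Below $v_c$ the second term is absent (A). At $v_c$ the step in $W$ holds the velocity fixed over a force interval $\omega N\Delta/\pi v_c$ (B). Above it, the loss per cycle is nearly constant (C). Such a branch is stable only where $dF/dv>0$, that is, for $v>(QW/\pi m)^{1/2}$. With the reported $Q=5\times10^5$, $W=\Delta$ and our estimate $m\approx2\times10^{-15}$~kg, this is about 0.1~m/s. The plateau should therefore end in a jump unless $W$ keeps rising, which offers a check on the force calibration.

The saturated step height is independent of $d$, $K$ and $L$, whereas $v_c$ depends on all three. This agrees with the observation of a common loss per branch in events with different thresholds~\cite{Lester}. Pressure provides a sharper test. The step should follow $\Delta$, which falls by 16\% between 0 and 24~bar~\cite{Godfrin}, while the vortex tension that sets the scale of ordinary pinning friction rises with the density.

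We do not claim a quantitative fit to the reported device. At its frequency, $\Ten\approx0.75$~pN and $k\approx1.6\times10^7$~m$^{-1}$. For $K\gg\Ten k$, Eq.~(\ref{vc}) becomes
\[
v_c\approx0.27~\mathrm{m/s}\times(1~\mathrm{nm}/d)\,|\sin(kL+\phi_0)| ,
\]
which is far below the Landau velocity even off resonance. Linear Kelvin dynamics requires a small tilt, $\Delta/\Ten d\ll1$, or $d\gg0.16$~nm. Neglecting the reaction of a flip on the drive requires $d$ to be small compared with the beam amplitude, 1.1~nm at 15.2~mm/s. For $d=0.5$~nm and $L=2~\mu$m, that threshold implies a tilt of about 0.3~rad and a Kelvin mode within about 0.2\% of the drive frequency. The device thus lies at the edge of the theory's range, and the mechanism can apply to it only if the vortex branch is strongly excited.

Overall, our results supply a mechanism for the loss of one roton per cycle and bound its accuracy. They show that a vortex can serve as a clocked single-roton source at speeds far below Landau's. They also show that the step at the gap requires a localized rearrangement with $E_K\ll\Delta$. Quantized loss from a pinned vortex therefore does not by itself determine how the cascade ends in a free tangle.

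No experiments or simulations were performed for this work. All values for the device are taken or estimated from Ref.~\cite{Lester}.

\section*{Methods}

\subsection{Model Description}

The displacement $w=X+iY$ of the vortex obeys the linear local-induction equation, with a force balance at the foot $z=0$:
\[
i\rho\kappa\,\partial_tw=-\Ten\partial_z^2w,\qquad
\Ten\partial_zw(0)=K\left[w(0)+\sigma_zd/2\right].
\]
The tension is $\Ten=(\rho\kappa^2/4\pi)\ell$, with the logarithm $\ell$ held constant. For estimates we use $\ell=\ln(2/ka_0)-0.577\approx6.5$, with core radius $a_0=0.1$~nm. The pinning energy $K|w(0)+\sigma_zd/2|^2/2$ gives the coupling $\sigma_zKdX/2$ in Eq.~(\ref{H}).

The bulk coupling is $\hat B=\sum_pE_p\beta_p(b_p+b_p^\dagger)$, where $\beta_p$ is the displacement of mode $p$ between the two configurations. Its weight $\sum_p\beta_p^2\delta(E-E_p)=s_{\rm ph}(E)+s_R(E)$ is integrable. The roton dispersion $\Delta+(p-p_0)^2/2\mu$ gives $s_R=s_0(E-\Delta)^{-1/2}$ just above the gap.

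The model contains three further idealizations. First, $g$ is evaluated at the classical position of the foot. Second, the line reflects waves at the drive frequency, as the absence of added loss in regime A suggests, but the broadband wake of a flip does not return. Fluctuations are therefore those of a semi-infinite line. Third, rotons propagate freely. Scattering by the wall or core could round the edge of $s_R$ and alter Eqs.~(\ref{step}) and (\ref{mean}). The saturated plateaus need only a gap, although $\Delta$ would be replaced by a lower edge if bound rotons coupled strongly. Dissipative vortex tunnelling with a generic bath was studied in Ref.~\cite{Ao}.

\subsection{Drive Scheme}

The beam imposes $w(L)=x\sin\omega t=\tfrac{ix}{2}(e^{-i\omega t}-e^{i\omega t})$. The second term is evanescent, and reaches the foot reduced by a factor of order $e^{-kL}$, where $k=(\rho\kappa\omega/\Ten)^{1/2}$ and $kL\approx33$. The first term has the profile $D(z)/D(L)$, with
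\[
D(z)=\cos kz+(K/\Ten k)\sin kz .
\]
Hence the driven motion of the foot is the circle
\[
X+iY=\frac{x}{2D(L)}\,(\sin\omega t+i\cos\omega t).
\]
The bias is $\varepsilon=KdX$, so $A=Kdx/2|D(L)|$. Setting $A=\Delta$ and $v=\omega x$ gives Eq.~(\ref{vc}). At the two zeros of $\varepsilon$, $Y$ takes opposite extreme values.

For fluctuations, a complex force $fe^{-i\Omega t}$ on the foot displaces it by $f/(K-i\Ten q)$ if $\Omega>0$, and by $f/(K+\Ten q)$ if $\Omega<0$. Here $q=(\rho\kappa|\Omega|/\Ten)^{1/2}$. The response of $X$ to a real force therefore has
\[
\chi''(\Omega)=\frac12\,\frac{\Ten q}{K^2+\Ten^2q^2}.
\]
By the fluctuation--dissipation theorem, the Kelvin weight is $s_K=(Kd)^2\chi''(E/\hbar)/\pi E^2$, or
\begin{equation}
s_K(E)=\frac{\lambda}{\pi}\,\frac{E_*^{1/2}}{E^{3/2}(E+E_*)},\qquad E_*=\frac{\hbar K^2}{\rho\kappa\Ten}.
\label{sK}
\end{equation}
Note that $\int Es_K\,dE=\lambda$ and $E_0=\lambda^2/\pi E_*$.

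\subsection{Slow-Drive Limit}

Set $\hbar=k_B=1$ and $s=s_K+s_{\rm ph}+s_R$. At temperature $T$ define
\begin{align*}
Q_1(\tau)&=\int s(E)\coth(E/2T)\,(1-\cos E\tau)\,dE,\\
Q_2(\tau)&=\int s(E)\sin E\tau\,dE,\\
P(E)&=\frac1{2\pi}\int e^{iE\tau-Q_1(\tau)-iQ_2(\tau)}\,d\tau .
\end{align*}
Let $\varepsilon$ and $g/\sqrt\omega$ be fixed smooth functions of $\omega t$, and start in one configuration with the liquid in equilibrium at $T>0$. We show that as $\omega\to0$, over any fixed number of cycles, the populations obey the rate equation with rate $2\pi g^2P(\eta\varepsilon)$ out of the state $\sigma_z=\eta$. These rates are standard~\cite{Leggett,Grifoni}, and the limit is of the type studied in Ref.~\cite{Davies}. We give a direct argument because $s$ is singular both at zero and at the gap.

We use the exact expansion of Refs.~\cite{Leggett,Grifoni}. The population is a sum over pairs of forward and backward spin paths. The paths differ on $n$ intervals $(t_j,t_j+\tau_j)$, called blips. Their half-difference $\xi(t)$ equals $\xi_j=\pm1$ on blip $j$ and vanishes elsewhere, and $\eta(t)$ is their mean. There are at most $4^n$ such sign choices. Each has a weight consisting of $2n$ factors $\pm ig$, a phase, and $e^{-V}$, where
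\[
V=\frac12\int E^2s(E)\coth(E/2T)\,|\tilde\xi(E)|^2\,dE
\]
and $\tilde\xi$ is the Fourier transform of $\xi$. The phase of blip $j$ is $-\xi_j\int\varepsilon\,dt$, taken over the blip, plus
\[
-\xi_j\,\delta\eta\left[Q_2(t_j+\tau_j-t')-Q_2(t_j-t')\right]
\]
for each jump $\delta\eta$ of $\eta$ at a time $t'\le t_j$.

We first bound the series. By Eq.~(\ref{sK}), $E^2s\coth(E/2T)\ge c/(1+E^2)$ for some $c>0$. Thus $V$ is at least a constant times the squared $H^{-1}$ norm of $\xi$. Test $\xi$ against a sum of half-period sines, one on each blip. Sine $j$ has integral $2\tau_j/\pi$ and squared $H^1$ norm $\tau_j/2+\pi^2/2\tau_j$, and their supports are disjoint. Optimizing the coefficients gives
\[
V\ge\sum_jV_0(\tau_j),\qquad V_0(\tau)=\frac{c'\tau^3}{\tau^2+\pi^2},
\]
with $c'>0$ independent of $n$. The $n$th term is therefore at most $(4g_{\max}^2tI)^n/n!$, where $I=\int_0^\infty e^{-V_0}d\tau<\infty$. Since $g_{\max}^2t$ stays bounded, dominated convergence applies.

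Now fix $\omega t_j$ and $\tau_j$ and let $\omega\to0$, so that the blips separate. The cross terms in $V$ are Fourier transforms of integrable functions at diverging arguments. So are the phases from distant jumps, because $s(E)\sin(E\tau_j/2)$ is integrable. Both vanish by the Riemann--Lebesgue lemma. A blip that starts from the state $\eta$ then contributes, after summation over $\xi_j$,
\[
\pm2g^2\,\mathrm{Re}\int_0^\infty e^{i\eta\varepsilon\tau-Q_1-iQ_2}\,d\tau=\pm2\pi g^2P(\eta\varepsilon).
\]
The sign is positive if the blip ends in the other state and negative otherwise. This is the time-ordered series of the rate equation, as claimed.

The work per cycle is $\oint(\dot\varepsilon\langle\sigma_z\rangle/2+\dot g\langle\sigma_x\rangle)\,dt$. The second term is $O(\sqrt\omega)$, and the first converges with the populations. Finally, let $T\to0$. The function $P$ converges uniformly, since $e^{-Q_1}$ is bounded by its integrable zero-temperature value. The limit vanishes for $E<0$, which gives Eq.~(\ref{rate}).

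\subsection{Kelvin-Wave Energy Distribution}

At $T=0$ the Laplace transform of $P$ is $\exp[-\int s(1-e^{-zE})dE]$. The Kelvin part alone defines a distribution $P_K$ with transform $e^{-\Psi(z)}$. From Eq.~(\ref{sK}), $\Psi'(z)=\lambda e^y\erfc\sqrt y$ with $y=zE_*$, so
\[
\Psi(z)=\frac{\lambda}{E_*}\left[e^y\erfc\sqrt y-1+2\sqrt{y/\pi}\right].
\]
For $K\to\infty$ this becomes $2\sqrt{E_0z}$, and the cumulative distribution is $G(\delta)=\erfc\sqrt{E_0/\delta}$. The same law occurs in tunnelling into an $RC$ line~\cite{Ingold}.

For general $K$, the mean energy is $\lambda$, so $1-G\le\lambda/\delta$. Also, $s_K$ lies below its rigid limit, so $1-G\le\operatorname{erf}\sqrt{E_0/\delta}$. In the other direction, $G(\delta)\le e^{1-\Psi(1/\delta)}$, and
\[
\Psi(1/\delta)\ge\frac{1-e^{-1}}{\delta}\int_0^\delta Es_K\,dE
=(1-e^{-1})\frac{2\lambda}{\pi\delta}\arctan\sqrt{\frac{\delta}{E_*}} .
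\]
Using $\arctan y\ge(\pi/4)\min(1,y)$, we obtain
\begin{equation}
\begin{aligned}
1-G(\delta)&\le1.2\sqrt{E_K/\delta}, &&\delta\ge E_K,\\
G(\delta)&\le\exp\bigl(1-0.3\sqrt{E_K/\delta}\bigr), &&\delta\le E_K .
\end{aligned}
\label{G}
\end{equation}
The onset therefore lies at an overshoot of order $E_K$, and it is close to the gap precisely when $E_K\ll\Delta$.

We also need a pointwise bound on the tail. An infinitely divisible law for which $Es_K(E)$ decreases is self-decomposable, and such laws are unimodal~\cite{Yamazato}. The mode is at most twice the median, and hence below $12E_K$ by Eq.~(\ref{G}). For $E\ge24E_K$, it follows that
\begin{equation}
P_K(E)\le\frac2E\left[1-G(E/2)\right]\le3.4\,E_K^{1/2}E^{-3/2}.
\label{tail}
\end{equation}

\subsection{Energy Losses Analysis}

Without phonons, and for $E<2\Delta$, we have $P=e^{-S}(P_K+P_K*s_R)$, where $S=\int s_R\,dE$ and $*$ denotes convolution. The two terms describe final states with no roton and with one. We absorb $e^{-S}$ into $g^2$.

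By Eq.~(\ref{tail}), as $E_K/\Delta\to0$ the first term contributes only near $\varepsilon=0$, and the energy it dissipates tends to zero. Its exposure on either side of a crossing tends to $2\pi g^2/\hbar|\dot\varepsilon|$, which is $\Lambda_{\uparrow,\downarrow}$.

Near a turning point, $\varepsilon=\Delta+\delta-\omega^2\Delta t^2/2$ to leading order in $\delta/\Delta$, and $g=g_0$. If the Kelvin waves take an energy $E<\delta$, the time integral of the roton weight is
\[
\int\frac{s_0\,dt}{\sqrt{\delta-E-\omega^2\Delta t^2/2}}=\frac{\pi s_0}{\omega}\sqrt{\frac2\Delta},
\]
independent of $\delta-E$. For $E>\delta$ it is zero. Averaging over $P_K$ gives Eq.~(\ref{step}), with
\[
\Lambda_R=r\Lambda_0,\qquad \Lambda_0=\frac{2\pi g_0^2}{\hbar\omega\Delta},\qquad r=\pi s_0\sqrt{2\Delta}.
\]

For $E_K\ll\delta$, write $\varepsilon-\Delta=\delta\sin^2\alpha$ with $0<\alpha<\pi$. The exposure accumulated up to $\alpha$ is $\Lambda_R\alpha/\pi$. Emission events are therefore distributed as $e^{-\Lambda_R\alpha/\pi}$, and the average of $\sin^2\alpha$ with this weight is $2\pi^2/(\Lambda_R^2+4\pi^2)$. This is Eq.~(\ref{mean}).

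To count the rotons, allow a static bias, so that the two turning points have exposures $\Lambda_\pm$. Put $a=e^{-\Lambda_\uparrow}$, $b=e^{-\Lambda_\downarrow}$ and $u_\pm=e^{-\Lambda_\pm}$. Let $n_\pm$ be the probability that the centre starts the half-cycle with $\pm\varepsilon>0$ in its upper state. It survives that half-cycle with probability $abu_\pm$. The upper and lower states are exchanged at each crossing, so $n_\mp=1-abu_\pm n_\pm$. This map is a contraction, with periodic solution
\[
n_\pm=\frac{1-abu_\mp}{1-a^2b^2u_+u_-}.
\]
A roton is emitted if the centre survives the first window of a half-cycle and flips in the second. Hence
\begin{equation}
N=n_+a(1-u_+)+n_-b(1-u_-).
\label{Ngen}
\end{equation}
For $u_+=u_-$, this reduces to Eq.~(\ref{N}). Each roton flip releases between $\Delta$ and $A$, so $W=N\Delta$ near threshold. In the limit of strong emission the flip occurs at the edge itself and $u_\pm=0$, giving $W=(a+b)\Delta$ for any $A>\Delta$.

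The second term of Eq.~(\ref{Ngen}) is at most $b$, and $n_+\ge1-b$. Therefore
\[
(1-b)\,a\,(1-u_+)\le N\le1+b,
\]
which implies Eq.~(\ref{err}). For $g=g_0e^{-\gamma\cos\omega t}$ we have $\Lambda_{\uparrow,\downarrow}=\Lambda_0e^{\mp2\gamma}$ near threshold. Just above the step, the choice $\Lambda_0=2\gamma/r$ gives
\[
|N-1|\le(1+2\gamma/r)\,e^{-2\gamma}+\exp\left[-(2\gamma/r)\,e^{2\gamma}\right].
\]
Equation~(\ref{N}) likewise gives $0\le2-N\le\Lambda_\uparrow+\Lambda_\downarrow+4e^{-\Lambda}$. If $g_\uparrow=g_\downarrow$ and only one turning point reaches the gap, then $a=b$ and $u_-=1$. In that case $N\le a(1-a^2)\le2/(3\sqrt3)$.

Phonon flips leave $n_+\ge1-b$ and $N\le1+b$ intact. They reduce the chance of roton emission from the upper state by at most their exposure $h$ up to the end of the roton window. To estimate $h$, compare the densities of states, $E^2/2\pi^2\hbar^3c_s^3$ for phonons of speed $c_s$ and $p_0^2\sqrt{2\mu/(E-\Delta)}/2\pi^2\hbar^3$ for rotons. With equal displacements per mode and $g\le g_0$, integration over a quarter-cycle gives
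\[
\frac{h}{\Lambda_R}\le\frac{\Delta^{5/2}}{8c_s^3p_0^2\sqrt\mu}\approx0.01,
\]
for $c_s=238$~m/s, $p_0/\hbar=19.2$~nm$^{-1}$ and $\mu$ about 0.15 of the helium mass.

Finally, the force on the beam does work $\pi Fv/\omega$ per cycle on resonance, and the intrinsic loss is $\pi mv^2/Q$. Their difference is $W$, which gives Eq.~(\ref{F}).

\end{document}
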